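\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\vt}{\vartheta}
\newcommand{\ba}{\boldsymbol\alpha}
\newcommand{\bb}{\boldsymbol\beta}
\newcommand{\bg}{\boldsymbol\gamma}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rank}{rank}

\title{The hypergeometric system of Matsubara-Heo and Oshima:\\ elementary proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Matsubara-Heo and Oshima introduced a system of differential equations which
contains those of Appell, Lauricella and Kamp\'e de F\'eriet. We give short
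proofs of their results on its local solutions, rank, singular set, connection
coefficients and irreducibility, in any number of variables. After one variable
is added, the system consists of the $2\times2$ minors of a matrix whose columns
commute with each other. The proofs then need only elementary commutative
algebra and the theory of ordinary differential equations. At level zero we
also write the system as an explicit KZ-type equation and read off the
simultaneous eigenvalues of its residue matrices.
\end{abstract}

\tableofcontents

\section{Introduction}
The subject of this paper is the system $\M$ which Matsubara-Heo and Oshima
\cite{MO} attach to the series
\begin{equation}\label{eq:F}
\sum_{m_1,\dots,m_n\ge0}
\frac{(\ba_1)_{m_1}\cdots(\ba_n)_{m_n}(\bg)_{m_1+\dots+m_n}}
{(1-\ba'_1)_{m_1}\cdots(1-\ba'_n)_{m_n}(1-\bg')_{m_1+\dots+m_n}}
\,x_1^{m_1}\cdots x_n^{m_n}.
\end{equation}
Here $\ba_i\in\C^{p_i}$, $\ba'_i\in\C^{p'_i}$, $\bg\in\C^r$ and $\bg'\in\C^{r'}$,
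and $p'_i-p_i$ equals the level $L:=r-r'$ for every $i$. The main result of
\cite{MO} is a description of $\M$ in five parts, each obtained first for two
variables or directly for $n$ variables. We prove all five for every $n$,
without using any result proved in \cite{MO}.

\begin{center}
\begin{tabular}{|l|l|l|}\hline
 & in \cite{MO} & here\\ \hline
local solutions & Theorem 3.4, \S6.6 & Theorem \ref{thm:local}\\
rank, for all parameters & Theorem 4.1, Proposition 6.8 & Theorem \ref{thm:rank}\\
singular set & Theorems 4.7, 6.3 & Theorem \ref{thm:sing}\\
connection formula & Theorems 3.6, 6.11 & Theorem \ref{thm:conn}\\
irreducibility, for all parameters & Theorem 6.9 & Theorem \ref{thm:irr}\\ \hline
\end{tabular}
\end{center}

Our starting point is the symmetry found in \cite[Proposition 6.1]{MO}. We turn
it into a permutation of variables by treating $\bg,\bg'$ as the parameters of
one more variable $x_0$. All the equations then have the same form, and one
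formula gives all the local solutions, which are $\Gamma$-series in the sense
of \cite{GZK}.

In \cite{MO} the rank in $n$ variables is obtained through a
Gel'fand--Kapranov--Zelevinsky (GKZ) system. That argument uses a Gr\"obner
basis, unimodularity, Hochster's theorem and Adolphson's theorem \cite{Ad}. For
$n=2$ there is a second proof in \cite{MO}, which bounds the rank from above by
symbols and from below by series. A proof of this kind for
$p_1=\dots=p_n=r'=0$ and generic parameters is given in \cite{KMOT}. We follow
the same plan. In place of syzygies or regular sequences we degenerate the
symbols to monomials, in the spirit of \cite{SST}, and count by a filtration.

The reduction of the connection problem to one variable is an idea of \cite{MO},
where it rests on the theory of boundary values begun in \cite{KO}. We show that
it suffices to know that the solutions of an ordinary differential equation
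depend holomorphically on parameters.

The irreducibility criterion is deduced in \cite{MO} from the theorem of Schulze
and Walther \cite{SW}. The most elementary earlier proof of such a criterion
that we know is due to Beukers \cite{Be}. It uses Adolphson's theorem, bases of
logarithmic series, and a theorem of Matusevich \cite{Ma}. Our proof of
sufficiency uses no solutions at all. We regard the system as a module over the
ring of Euler operators, as Loeser and Sabbah do \cite{LS}, and localize. The
cone which appears there is the counterpart of the cone of full support in
\cite{Be}. For necessity we follow the scheme of \cite{Be}.

When $L=0$, the system is put into KZ form in \cite{MO} by repeated middle
convolutions \cite{DR,Ha}, and fifteen lists of simultaneous eigenvalues are
followed through this induction. We give a KZ form in closed terms and obtain
the same lists from it. Our matrices resemble the convolution matrices of
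\cite{DR,Ha}, and an explicit Pfaffian system for a subfamily is in \cite{Ts}.
We do not treat the integral representations in \cite{MO} or its examples
related to Appell's $F_2$ and $F_3$.

In \S\ref{sec:system} we recall the case of one variable and rewrite the system.
In \S\ref{sec:rank} we find the local solutions, the rank and the singular set.
In \S\ref{sec:conn} we solve the connection problem, and in \S\ref{sec:irr} we
prove the irreducibility criterion. In \S\ref{sec:KZ}, which the other sections
do not use, we treat the KZ-type equation.

\section{The hypergeometric system}\label{sec:system}
\subsection{Functions of one variable}
For $m\in\Z$ put $(c)_m=\Gamma(c+m)/\Gamma(c)$, a rational function of $c$. Thus
\begin{equation}\label{eq:poch}
(c)_{-m}=\frac{(-1)^m}{(1-c)_m},\qquad
(0)_m=0\ \ (m>0),\qquad \frac1{(1)_m}=0\ \ (m<0).
\end{equation}
A vector in place of $c$ means the product over its entries.

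Let $\bb,\bb'\in\C^p$, and suppose that the $2p$ numbers $\beta'_\mu,-\beta_\nu$
are distinct modulo $\Z$. For $\sigma$ equal to one of them put
\begin{equation}\label{eq:f}
f_\sigma(y)=(-y)^\sigma\sum_{m\in\Z}\frac{(\sigma+\bb)_m}{(\sigma-\bb'+1)_m}\,y^m.
\end{equation}
The sum is a series ${}_pF_{p-1}$ in $y$ if $\sigma=\beta'_\mu$, and in $1/y$ if
$\sigma=-\beta_\nu$. The classical connection formula \cite[(16.8.8)]{DLMF} says
that on $\C\setminus[0,\infty)$
\begin{equation}\label{eq:classical}
f_{\beta'_\mu}=\sum_{\nu=1}^pC_{\mu\nu}f_{-\beta_\nu},\qquad
C_{\mu\nu}=\prod_{l\ne\mu}\frac{\Gamma(1+\beta'_\mu-\beta'_l)}{\Gamma(1-\beta_\nu-\beta'_l)}
\prod_{l\ne\nu}\frac{\Gamma(\beta_l-\beta_\nu)}{\Gamma(\beta_l+\beta'_\mu)}.
\end{equation}

\subsection{The system in homogeneous coordinates}
Put $\vt_i=x_i\partial/\partial x_i$, $\epsilon=(-1)^L$ and
\[
\ba_0:=\bg',\qquad \ba'_0:=\bg,\qquad p_0:=r',\qquad p'_0:=r,
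\]
so that $p'_i-p_i=L$ also for $i=0$. For $0\le i,j\le n$ define
\begin{gather*}
a_i(t)=\prod_{\mu=1}^{p_i}(t+\alpha_{i\mu}),\qquad
b_i(t)=\prod_{\nu=1}^{p'_i}(t-\alpha'_{i\nu}),\\
P_{ij}=x_ia_i(\vt_i)b_j(\vt_j)-x_ja_j(\vt_j)b_i(\vt_i).
\end{gather*}
The system $\M$ of \cite{MO} is given by the $P_{ij}$ with $1\le i<j\le n$ and by
\[
P_i=b_i(\vt_i)\prod_k(\Theta-\gamma'_k)-x_ia_i(\vt_i)\prod_k(\Theta+\gamma_k)
\qquad(1\le i\le n),
\]
where $\Theta=\vt_1+\dots+\vt_n$. We regard a function of $x_1,\dots,x_n$ as the
restriction to $x_0=\epsilon$ of a function of $x_0,\dots,x_n$ homogeneous of
degree $0$. Then $\vt_0=-\Theta$ and $P_i=(-1)^rP_{0i}$. Hence
\begin{equation}\label{eq:M}
\M:\qquad (\vt_0+\dots+\vt_n)u=0,\qquad P_{ij}u=0\quad(0\le i<j\le n).
\end{equation}
The $P_{ij}$ are the minors of the matrix with columns
${}^t\bigl(x_ia_i(\vt_i),\,b_i(\vt_i)\bigr)$, and entries of different columns
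commute. The indices $0,\dots,n$ now play the same role.

Let $\Lambda=\{m\in\Z^{n+1}\mid\sum m_i=0\}$ and $K=\C(x_1,\dots,x_n)$. We use
the rings of differential operators
\[
S=\C[\vt_0,\dots,\vt_n]/(\textstyle\sum\vt_i)\ \subset\
D=\bigoplus_{m\in\Lambda}x^mS\ \subset\ W=K\otimes_\C S.
\]
Let $I$ be the left ideal of $W$ generated by the operators
$Q_{ij}=x_i^{-1}P_{ij}\in D$. The \emph{rank} of $\M$ is $\dim_KW/I$. It equals
the dimension of the space of holomorphic solutions near a generic point
\cite[\S1.4]{SST}. The system is \emph{irreducible} if $W/I$ is a simple
$W$-module.

\subsection{Conditions}
It is assumed in \cite{MO} that $p_i+p'_i\ge2$ for $i\ge1$ and that $r+r'\ge1$.
Throughout we assume the symmetric form of this condition:
\begin{equation}\tag{A}
p_i+p'_i\ge1\ \text{ for all }i,\ \text{ with equality for at most one }i.
\end{equation}
Then $Q_{ij}$ has order $p_i+p'_j\ge2$, and the number
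\begin{equation}\label{eq:R}
R:=\sum_{h=0}^n\ \prod_{i<h}p_i\prod_{j>h}p'_j
\end{equation}
is positive. For $L\ne0$ the sum telescopes to $(\prod p'_i-\prod p_i)/L$.

We call the parameters \emph{generic} if the following holds.
\begin{itemize}
\item[(G)] For each $i$ the $p_i+p'_i$ roots of $a_ib_i$ are distinct modulo
$\Z$, and no sum $s_0+\dots+s_n$, with $s_i$ a root of $a_ib_i$ for each $i$, is
an integer.
\end{itemize}
This condition removes countably many hyperplanes from the parameter space.

\section{Local solutions, rank and singular set}\label{sec:rank}
\subsection{Local solutions}
Each ordering of $0,\dots,n$ gives a singular point of $\M$, called a
\emph{vertex}. For $n=2$ these are the six vertices of the hexagon in \cite{MO}.
By symmetry it suffices to treat the natural ordering. Its vertex is the origin
in the coordinates
\[
z_l=x_l/x_{l-1}\qquad(1\le l\le n).
\]
An \emph{exponent} at this vertex, with \emph{free index} $h$, is a vector
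$\lambda\in\C^{n+1}$ such that
\[
a_i(\lambda_i)=0\ \ (i<h),\qquad b_j(\lambda_j)=0\ \ (j>h),\qquad
\lambda_0+\dots+\lambda_n=0.
\]
Assume (G). Then $\lambda_h$ is not congruent modulo $\Z$ to a root of $a_hb_h$.
So there are $R$ exponents, and they are distinct modulo $\Lambda$. Put
\begin{equation}\label{eq:u}
u_\lambda=x^\lambda\sum_{m\in\Lambda}c_\lambda(m)x^m,\qquad
c_\lambda(m)=\prod_{i=0}^n\frac{(\lambda_i+\ba_i)_{m_i}}{(\lambda_i-\ba'_i+1)_{m_i}}.
\end{equation}
By \eqref{eq:poch}, $c_\lambda(m)$ vanishes unless $m_i\le0$ for $i<h$ and
$m_j\ge0$ for $j>h$. The sum is therefore a power series in the ratios
\begin{equation}\label{eq:ratios}
x_h/x_i\ \ (i<h),\qquad x_j/x_h\ \ (j>h).
\end{equation}
Rewriting it with \eqref{eq:poch} gives the series called $F$ and $G$ in
\cite{MO}. For $h=0$ it is \eqref{eq:F} with shifted parameters.

\begin{thm}\label{thm:local}
Assume {\rm(G)}. The series $u_\lambda$ converges when the ratios
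\eqref{eq:ratios} are small. The $R$ functions $u_\lambda$ are linearly
independent solutions of $\M$ near $z=0$.
\end{thm}
\begin{proof}
The formal series
\[
\phi_i=\sum_{m\in\Z}\frac{(\lambda_i+\ba_i)_m}{(\lambda_i-\ba'_i+1)_m}\,x_i^{\lambda_i+m}
\]
satisfies $x_ia_i(\vt_i)\phi_i=b_i(\vt_i)\phi_i$. So both terms of $P_{ij}$ act on
$\phi_0\cdots\phi_n$ as $b_i(\vt_i)b_j(\vt_j)$, and $P_{ij}$ kills this product.
Since $P_{ij}$ is homogeneous, it kills the part of total degree $0$, which is
$u_\lambda$.

In a nonzero term of \eqref{eq:u}, each Pochhammer symbol with index $m_i$ has
absolute value $(|m_i|!)^{\operatorname{sgn}m_i}$ up to a factor between
$C^{-|m_i|}$ and $C^{|m_i|}$, for a constant $C$. Put $d=\frac12\sum|m_i|$. Both
$\prod_{m_i>0}m_i!$ and $\prod_{m_i<0}|m_i|!$ lie between $d!/(n+1)^d$ and $d!$.
As $p'_i-p_i$ does not depend on $i$, the factorials cancel and
$|c_\lambda(m)|\le C_1^d$ for some $C_1$. This gives convergence.

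The loop around $z_l=0$ multiplies $u_\lambda$ by
$\exp\bigl(2\pi\sqrt{-1}(\lambda_l+\dots+\lambda_n)\bigr)$. These characters are
distinct for distinct exponents, so the $u_\lambda$ are independent.
\end{proof}

\subsection{Rank}
Filter $W$ by order. Then $\gr W=K\otimes\bar S$, where
$\bar S=\C[\xi_0,\dots,\xi_n]/(\sum\xi_i)$ and $\xi_i$ is the symbol of $\vt_i$.
For $i<j$ the symbol of $Q_{ij}$ is
\begin{equation}\label{eq:q}
q_{ij}=\xi_i^{p_i}\xi_j^{p'_j}-z_{i+1}\cdots z_j\,\xi_j^{p_j}\xi_i^{p'_i}.
\end{equation}
It does not depend on the parameters. Let $J\subset\gr I$ be the ideal generated
by the $q_{ij}$.

\begin{lem}\label{lem:count}
$\dim_K(\gr W)/J\le R$.
\end{lem}
\begin{proof}
In each degree, $J$ is the row space of a matrix over $\C[z]$, and the rank of
this matrix can only drop at $z=0$. So it suffices to show that
$\dim\bar S/J_0\le R$, where $J_0=(\xi_i^{p_i}\xi_j^{p'_j}\mid i<j)$. Put
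\[
F_{-1}=\bar S,\qquad F_h=J_0+(\xi_j^{p'_j}\mid j>h)\quad(0\le h\le n).
\]
These ideals decrease to $F_n=J_0$. The module $F_{h-1}/F_h$ is generated by
$\xi_h^{p'_h}$ if $h\ge1$, and by $1$ if $h=0$. It is killed by $\xi_i^{p_i}$ for
$i<h$ and by $\xi_j^{p'_j}$ for $j>h$. Since $\bar S$ is the polynomial ring in
the $\xi_l$ with $l\ne h$, its dimension is at most the $h$-th term of
\eqref{eq:R}.
\end{proof}

\begin{thm}\label{thm:rank}
For all values of the parameters, $\rank\M=R$. In particular, under {\rm(G)} the
$u_\lambda$ form a basis of local solutions.
\end{thm}
\begin{proof}
By Lemma \ref{lem:count},
\begin{equation}\label{eq:upper}
\rank\M=\dim_K(\gr W)/\gr I\le\dim_K(\gr W)/J\le R.
\end{equation}
Under (G), equality holds by Theorem \ref{thm:local}.

Let $W_d$ be the space of operators of order at most $d$, and let $I_d$ be the
$K$-span of the operators $\vt^mQ_{ij}$ which lie in $W_d$. The ideal $J$
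contains all forms of large degree. So there is a $d_0$, independent of the
parameters, such that $W_d/I_d\to W_{d+1}/I_{d+1}$ is onto for $d\ge d_0$. The
direct limit of these spaces is $W/I$. Hence $\rho_d:=\dim_KW_d/I_d$ is
non-increasing for $d\ge d_0$ and is eventually equal to $\rank\M$.

Now $\rho_d$ is the corank of a matrix whose entries are polynomials in the
parameters. It therefore takes its minimum on a nonempty Zariski open set. This
set contains a point satisfying (G), and at that point $\rho_d\ge R$. So
$\rho_d\ge R$ for all parameters and all $d\ge d_0$.
\end{proof}

\begin{cor}\label{cor:order}
One has $\gr I=J$. In particular $I$ contains no operator of order $1$.
\end{cor}
\begin{proof}
Equality holds in \eqref{eq:upper}, and the $q_{ij}$ have degree at least $2$.
\end{proof}

\subsection{Singular set}
Following \cite{MO}, the \emph{singular set} consists of the points $x\in\C^n$ at
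which the principal symbols of the $P_i$ and $P_{ij}$ vanish on a common nonzero
covector $\eta$. Here $\xi_i=x_i\eta_i$ for $i\ge1$, and $x_0=\epsilon$.

\begin{thm}\label{thm:sing}
The singular set is the union of the hyperplanes $x_i=0$ $(1\le i\le n)$ and the
following subsets of $(\C^\times)^n$.
\begin{itemize}
\item[\rm(1)] If $L\ne0$, the sets where $\sum_{i\in T}x_i^{1/L}=0$ for some
choice of the roots. Here $T$ runs over the subsets of $\{0,\dots,n\}$ with
$|T|\ge2$ such that $p_lp'_l>0$ for all $l\notin T$.
\item[\rm(2)] If $L=0$, the sets $x_i=x_j$ $(0\le i<j\le n)$.
\end{itemize}
\end{thm}
\begin{proof}
If $x_i=0$, the $i$-th unit covector gives $\xi=0$, and all the symbols vanish.
Let $x\in(\C^\times)^n$, and let $\xi\ne0$ have support $T$ and sum $0$. Then
$|T|\ge2$. The symbols vanish exactly when the columns
${}^t(x_l\xi_l^{p_l},\xi_l^{p'_l})$ are proportional. For $l\in T$ both entries
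are nonzero. For $l\notin T$ at least one entry is zero by (A), so the whole
column must vanish, which means $p_lp'_l>0$. The remaining condition is that
$\xi_i^L/x_i$ be the same for all $i\in T$. If $L\ne0$, we scale $\xi$ so that
$\xi_i^L=x_i$ and obtain (1). If $L=0$, then $p_lp'_l>0$ for all $l$, and we
obtain (2).
\end{proof}

The $L$-th roots of $x_0$ are the numbers $-\omega$ with $\omega^L=1$. So the sets
with $0\in T$ are $\sum_{i\in T\setminus\{0\}}x_i^{1/L}=1$, and we recover the
list in \cite{MO}. The side conditions printed in \cite[Theorem 6.3]{MO} are
those for $L>0$, where $p_lp'_l>0$ means $p_l>0$.

\section{Connection problem}\label{sec:conn}
Assume (G) and fix $1\le k\le n$. We connect the vertex of the natural ordering
with the vertex of the ordering in which $k-1$ and $k$ are exchanged. By symmetry
this covers all pairs of adjacent vertices. Put
\[
y=\epsilon z_k,\qquad z'=(z_l)_{l\ne k}.
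\]
We let $y$ run from $0$ to $-\infty$ along the real axis, keeping $z'$ small.
Call the indices other than $k-1$ and $k$ \emph{outer}.

If the free index of $\lambda$ is outer, then $u_\lambda$ belongs to both bases.
It converges along the whole path, because each ratio \eqref{eq:ratios} is
divisible by a component of $z'$. So only the other exponents need attention. We
group them by their outer entries. Fix a root $\lambda_l$ of $a_l$ for each
$l<k-1$ and a root $\lambda_l$ of $b_l$ for each $l>k$. Let $\delta$ be their
sum, and put
\[
\bb=(\ba_k,\ \ba'_{k-1}+\delta),\qquad \bb'=(\ba'_k,\ \ba_{k-1}-\delta),\qquad
g=x_{k-1}^{-\delta}\prod_{l\text{ outer}}x_l^{\lambda_l}.
\]
We fix a branch of $g$ along the path. An exponent in this group is determined
by $\sigma=\lambda_k$, since $\lambda_{k-1}=-\delta-\sigma$. The values of
$\sigma$ are the $\beta'_\mu$ at the first vertex and the $-\beta_\nu$ at the
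second. They are distinct modulo $\Z$ by (G). We normalize $u_\lambda$ as
\[
u^\sigma=g\cdot(-y)^\sigma\sum_{m\in\Lambda}c_\lambda(m)x^m.
\]

\begin{thm}\label{thm:conn}
With the constants $C_{\mu\nu}$ of \eqref{eq:classical}, analytic continuation
along the path gives
\[
u^{\beta'_\mu}=\sum_\nu C_{\mu\nu}\,u^{-\beta_\nu}.
\]
\end{thm}
\begin{proof}
Near its vertex, $u^\sigma/g$ is holomorphic at $z'=0$. Only the terms with
$m_k=-m_{k-1}$ and all outer $m_l=0$ survive there. Applying \eqref{eq:poch} to
the factor of index $k-1$, we find
\begin{equation}\label{eq:bv}
(u^\sigma/g)\big|_{z'=0}=f_\sigma(y).
\end{equation}

Put $u=u^{\beta'_\mu}$. We first show that $u/g$ stays holomorphic at $z'=0$
along the path. At $z'=0$, every symbol \eqref{eq:q} other than $q_{k-1,k}$
reduces to its first monomial. A nonzero $\xi$ with sum $0$ has at least two
nonzero entries. If it is a common zero of the symbols, these can only be
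$\xi_k=-\xi_{k-1}$, and then $q_{k-1,k}=0$ forces $y=1$. So for $z'=0$ and $y<0$
there is no nonzero common zero. By the Nullstellensatz, the multiples of the
symbols at such a point span all forms of some degree $d$. This says that a
certain minor is nonzero, so it holds at nearby points too. Near the point, every
$\vt^m$ of order $d$ is thus congruent modulo the $Q_{ij}$ to an operator of lower
order with coefficients holomorphic in $(z',y)$. Since
$y\partial_y=\vt_k+\dots+\vt_n$, the vector $U=g^{-1}(\vt^mu)_{|m|<d}$ satisfies
\[
y\,\partial_yU=H(z',y)\,U
\]
with $H$ holomorphic. This is a linear ordinary differential equation in $y$ with
holomorphic parameters $z'$. Cover a compact segment of the path by finitely many
such neighbourhoods. Then $u/g$ continues holomorphically to a neighbourhood of
the segment in $(z',y)$-space, including $z'=0$.

By Theorem \ref{thm:rank}, the continuation of $u$ is a linear combination of the
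solutions $u_\kappa$ at the second vertex. The loops around $z_l=0$ $(l\ne k)$
multiply $u$ by the same constants as $g$. So $u_\kappa$ can occur only if
$\kappa_l+\dots+\kappa_n\equiv\lambda_l+\dots+\lambda_n$ modulo $\Z$ for all
$l\ne k$. This gives $\kappa_l\equiv\lambda_l$ for all outer $l$. By (G), the free
index of $\kappa$ is then not outer, and $\kappa_l=\lambda_l$ for all outer $l$.
Thus $u=\sum_\nu C_\nu u^{-\beta_\nu}$ for some constants $C_\nu$. Divide by $g$
and put $z'=0$. By \eqref{eq:bv} we get
$f_{\beta'_\mu}=\sum_\nu C_\nu f_{-\beta_\nu}$. The $f_{-\beta_\nu}$ are
independent, so $C_\nu=C_{\mu\nu}$.
\end{proof}

\begin{rem}
i) The matrix $H$ is polynomial in the parameters. Hence the formula extends by
continuity to non-generic parameters at which its terms are defined.

ii) For $k=1$ we have $\bb=(\ba_1,\bg+\delta)$ and $\bb'=(\ba'_1,\bg'-\delta)$.
The four blocks of $(C_{\mu\nu})$ are then the coefficients $a,b,c,d$ of
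\cite[Theorems 3.6 and 6.11]{MO}, apart from two misprints in $a$. There
$\alpha'_j$ should read $\alpha'_i$ in the first theorem, and $+\gamma'_\nu$
should read $-\gamma'_\nu$ in the second.
\end{rem}

\section{Irreducibility}\label{sec:irr}
In this section the parameters are arbitrary.

\begin{thm}\label{thm:irr}
The system $\M$ is irreducible if and only if none of the numbers
\begin{equation}\label{eq:N}
\alpha_{i\mu}+\alpha'_{i\nu}\ \ (0\le i\le n),\qquad
\alpha_{0\mu_0}+\dots+\alpha_{n\mu_n},\qquad
\alpha'_{0\nu_0}+\dots+\alpha'_{n\nu_n}
\end{equation}
is an integer.
\end{thm}

\subsection{Sufficiency}
Put $M=D/\sum DQ_{ij}$, and let $v_m$ be the class of $x^m$, so that
$M=\sum_{m\in\Lambda}Sv_m$. The ring $S$ is the coordinate ring of the hyperplane
$\Lambda_\C=\{s\in\C^{n+1}\mid\sum s_i=0\}$. We write $M_s$ for the localization of
the $S$-module $M$ at a point $s$. Since $x^mf(\vt)=f(\vt-m)x^m$, multiplication
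by $x^m$ gives a bijection $M_s\to M_{s+m}$. It takes $M'_s$ onto $M'_{s+m}$ for
every $D$-submodule $M'$.

Call $s$ \emph{good} if $a_i(s_i-l)\,b_i(s_i+l)\ne0$ for all $i$ and all integers
$l\ge1$.

\begin{lem}\label{lem:good}
{\rm(1)} If $s$ is good, then $v_0$ generates $M_s$ over $S_s$.

{\rm(2)} If none of the numbers \eqref{eq:N} is an integer, then the good points
of any coset $s+\Lambda$ are Zariski dense in $\Lambda_\C$.
\end{lem}
\begin{proof}
(1) Given $m\ne0$, choose $i,j$ with $m_i>0>m_j$. With $e_i$ the unit vectors,
the relation $x^mQ_{ij}v_0=0$ shows that
\[
a_i(\vt_i-m_i)\,b_j(\vt_j-m_j)\,v_m\in S\,v_{m-e_i+e_j}.
\]
The factor on the left is a unit at $s$. Now use induction on $\sum|m_l|$.

(2) Let $T_a$ be the set of those $i$ for which $s_i+\Z$ contains a root of $a_i$,
and define $T_b$ in the same way. The first family in \eqref{eq:N} shows that
$T_a$ and $T_b$ are disjoint. Since $\sum s_i=0$, the other two show that neither
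is all of $\{0,\dots,n\}$. So we can split $\{0,\dots,n\}$ into two nonempty sets
$T_-\supset T_a$ and $T_+\supset T_b$. The point $s+m$ is good whenever $m_i\ll0$
for $i\in T_-$ and $m_j\gg0$ for $j\in T_+$. Such $m$ include a translate of the
lattice points of a nonempty open cone in $\Lambda\otimes\mathbb R$, so they are
Zariski dense.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{thm:irr}]
Let $M'\ne0$ be a $D$-submodule of $M$. Then $M'_s\ne0$ for some $s$, and after a
translation by $\Lambda$ we may assume that $s$ is good. By Lemma
\ref{lem:good}(1), clearing denominators gives a nonzero $f\in S$ with
$fv_0\in M'$.

Now let $t$ be any point. By Lemma \ref{lem:good}(2) there is a good point
$t'\in t+\Lambda$ with $f(t')\ne0$. Then $fv_0$ generates $M_{t'}$. Hence
$M'_{t'}=M_{t'}$, and so $M'_t=M_t$. As $t$ is arbitrary, $M'=M$.

The module $W/I$ is obtained from $M$ by inverting the nonzero polynomials in
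$x$. Each of its submodules is therefore generated by its preimage in $M$. So
$W/I$, which is nonzero by Theorem \ref{thm:rank}, is simple.
\end{proof}

\subsection{Necessity}
\begin{proof}[Proof of necessity in Theorem \ref{thm:irr}]
Let $\Delta$ be $\vt_i+\alpha_{i\mu}$ or $\vt_i-\alpha'_{i\nu}$, and let a tilde
indicate that this parameter is increased by $1$. From
$x_i\vt_i=(\vt_i-1)x_i$ we see that $\tilde P_{jl}\Delta$ equals $\Delta P_{jl}$
or $(\Delta-1)P_{jl}$. Hence $1\mapsto\Delta$ defines a homomorphism
$W/\tilde I\to W/I$, which is nonzero by Corollary \ref{cor:order}. Both modules
have dimension $R$. So if one of them is simple, the map is an isomorphism.
Irreducibility therefore depends only on the parameters modulo $\Z$.

Suppose that one of the numbers \eqref{eq:N} is an integer. We may then assume
that it is $0$. We claim that some solution $u\ne0$ satisfies $(\vt_i-c)u=0$ for
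some $i$ and $c$.

If $\sum\alpha_{i\mu_i}=0$, take $u=\prod x_i^{-\alpha_{i\mu_i}}$, which is killed
by every $a_i(\vt_i)$. If $\sum\alpha'_{i\nu_i}=0$, take
$u=\prod x_i^{\alpha'_{i\nu_i}}$, which is killed by every $b_i(\vt_i)$. In the
remaining case $a_i$ and $b_i$ have a common root $c$. Fix $l\ne i$ and put
$u=(x_i/x_l)^cv$, with $v$ homogeneous of degree $0$ and independent of $x_i$.
Then $P_{ij}u=0$ for all $j$. The other equations form a system \eqref{eq:M} for
$v$, with the index $i$ deleted and the parameters of index $l$ shifted. It has a
nonzero solution by Theorem \ref{thm:rank}; for $n=1$ take $v=1$. This proves the
claim.

The left ideal $I+W(\vt_i-c)$ is proper because it kills $u$. It is larger than
$I$ by Corollary \ref{cor:order}. So $\M$ is reducible.
\end{proof}

\begin{rem}
In \cite{MO} the criterion is phrased for the associated GKZ system. The two
statements are equivalent for the following reason. The GKZ system has one
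variable for each parameter. Let $Y_i$ and $Y'_i$ be the products of the
derivatives belonging to $\ba_i$ and to $\ba'_i$. Each binomial operator of the
system has the form $\prod Y_iY'_j-\prod Y_jY'_i$, taken over a list of pairs
$(i,j)$. So these operators are generated by the minors $Y_iY'_j-Y_jY'_i$. After a
monomial change of variables and multiplication by a power function, the minors
become the $P_{ij}$, and the Euler equations say that the unknown does not depend
on the extra variables. Such variables do not affect irreducibility, because the
reduced echelon basis of a submodule is killed by the derivatives in them.
\end{rem}

\section{KZ-type equation}\label{sec:KZ}
\subsection{Residue matrices}
Let $L=0$. Put $w_i(t)={}^t(1,t,\dots,t^{p_i-1})$, and let $\omega_i$ be the last
unit vector of $\C^{p_i}$. Define companion matrices $A_i$ and $B_i$ by
\[
(t-A_i)w_i(t)=a_i(t)\omega_i,\qquad (t-B_i)w_i(t)=b_i(t)\omega_i.
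\]
Their eigenvalues are the $-\alpha_{i\mu}$ and the $\alpha'_{i\nu}$. The matrix
$N_i=B_i-A_i$ has image in $\C\omega_i$, and $N_i\omega_i=\tau_i\omega_i$ with
$\tau_i=\sum_\mu(\alpha_{i\mu}+\alpha'_{i\mu})$. Let these matrices act on the
$i$-th factor of $V=\bigotimes_i\C^{p_i}$. Let $E_i\subset V$ be the subspace whose
$i$-th factor is $\C\omega_i$. The external direct sum $E=\bigoplus_iE_i$ has
dimension $R$. For $v=(v_0,\dots,v_n)\in E$ and $i\ne j$ define
\begin{gather*}
(\Omega_{ij}v)_i=-(\Omega_{ij}v)_j=N_iv_j-N_jv_i,\qquad
(\Omega_{ij}v)_l=0\quad(l\ne i,j),\\
(X_jv)_i=B_jv_i,\qquad (X_jv)_j=-\sum_{l\ne j}(A_lv_j+N_jv_l).
\end{gather*}

\begin{thm}\label{thm:KZ}
The KZ-type equation
\begin{equation}\label{eq:KZ}
\frac{\partial v}{\partial x_j}
=\Bigl(\frac{X_j}{x_j}+\sum_{l\ne j}\frac{\Omega_{jl}}{x_j-x_l}\Bigr)v
\qquad(0\le j\le n)
\end{equation}
is integrable. If no sum $\alpha_{0\mu_0}+\dots+\alpha_{n\mu_n}$ vanishes, it is
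isomorphic to $\M$ over $K$.
\end{thm}
\begin{proof}
Let $u$ be the class of $1$ in $W/I$. Put
\[
U=w_0(\vt_0)\otimes\dots\otimes w_n(\vt_n)\,u,\qquad v_i=(\vt_i-A_i)U.
\]
Then $v_i$ takes values in $E_i$. Applying monomials in the $\vt_l$ $(l\ne i,j)$ to
$P_{ij}u=0$ gives
\[
x_i(\vt_j-B_j)v_i=x_j(\vt_i-B_i)v_j.
\]
On the other hand, $(\vt_i-A_i)v_j=(\vt_j-A_j)v_i$, that is,
\[
(\vt_i-B_i)v_j=(\vt_j-B_j)v_i-(N_iv_j-N_jv_i).
\]
Together these give
\[
\vt_jv_i=B_jv_i+\frac{x_j}{x_j-x_i}(N_iv_j-N_jv_i)\qquad(i\ne j),
\]
which is the $i$-th component of \eqref{eq:KZ}. Substituting this formula into
$\vt_jv_j=-\sum_{l\ne j}\vt_lv_j$ gives the $j$-th component.

We have $\sum v_i=-(\sum A_i)U$, and under the hypothesis $\sum A_i$ is
invertible. So the $K$-span of the $R$ entries of $v$ contains $u$. It is stable
under $W$ by \eqref{eq:KZ}, so it is all of $W/I$. By Theorem \ref{thm:rank} the
entries form a basis. This proves the isomorphism, and hence the integrability,
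under the hypothesis. Integrability is a polynomial identity in the parameters,
so it always holds.
\end{proof}

The residue matrix along $x_j=\infty$ is $Y_j=-X_j-\sum_{l\ne j}\Omega_{jl}$.
Explicitly,
\[
(Y_jv)_i=-A_jv_i-N_iv_j\quad(i\ne j),\qquad (Y_jv)_j=\sum_{l\ne j}B_lv_j.
\]
We also put $Z=\sum_{i<j}\Omega_{ij}=-\sum_jX_j$.

\subsection{Simultaneous eigenvalues}
Let $n=2$. We write $[a:b]_m$ for a pair of simultaneous eigenvalues of
multiplicity $m$, and omit $m=1$. In each pair below, $\alpha_i$ and $\alpha'_i$
run over the entries of $\ba_i$ and $\ba'_i$. Put $\tau_{ij}=\tau_i+\tau_j$ and
$\tau=\tau_0+\tau_1+\tau_2$.

\begin{thm}\label{thm:eig}
For $\{i,j,k\}=\{0,1,2\}$, the fifteen commuting pairs of residue matrices have
the following simultaneous eigenvalues:
\begin{align*}
[X_i:Y_j]&=\{[\alpha_j+\alpha_k:\alpha_j],\ [\alpha'_i:\alpha_j],\
[\alpha'_i:\alpha'_i+\alpha'_k]\},\\
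[\Omega_{ij}:X_k]&=\{[-\tau_{ij}:\alpha'_k],\ [0:\alpha'_k]_{p_i+p_j-1},\
[0:\alpha_i+\alpha_j]\},\\
[\Omega_{ij}:Y_k]&=\{[-\tau_{ij}:\alpha_k],\ [0:\alpha_k]_{p_i+p_j-1},\
[0:\alpha'_i+\alpha'_j]\},\\
[\Omega_{ij}:Z]&=\{[0:0]_{R-p_0-p_1-p_2+1},\ [0:-\tau],\ [-\tau_{ij}:-\tau],\\
&\qquad[-\tau_{ij}:-\tau_{ij}]_{p_k-1},\ [0:-\tau_{ik}]_{p_j-1},\
[0:-\tau_{jk}]_{p_i-1}\}.
\end{align*}
Outside finitely many hyperplanes of parameters, all these matrices are
semisimple.
\end{thm}
\begin{proof}
The pairs commute by integrability. Both $X_i$ and $Y_j$ preserve the flag
$E_i\subset E_i\oplus E_k\subset E$. On the three quotients they act as
\[
(-A_j-A_k,\,-A_j),\qquad (B_i,\,-A_j),\qquad (B_i,\,B_i+B_k).
\]
This gives the first line. It also gives the eigenvalues of each $X_k$ and $Y_k$.

Consider the subspace $\{v_i=-v_j\in E_i\cap E_j,\ v_k=0\}\simeq\C^{p_k}$ of $E$.
It contains the image of $\Omega_{ij}$. On it, $\Omega_{ij}$, $X_k$ and $Y_k$ act
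as $-\tau_{ij}$, $B_k$ and $-A_k$. On the quotient, $\Omega_{ij}$ is zero. This
gives the second and third lines.

For the last line we may assume by continuity that all $\tau_l\ne0$. Then
$\C^{p_l}=\C\omega_l\oplus\ker N_l$, and so $V=\bigoplus_{T\subset\{0,1,2\}}V_T$.
Here $N_l$ acts on $V_T$ as $\tau_l$ if $l\in T$ and as $0$ otherwise, and
$\dim V_T=\prod_{l\notin T}(p_l-1)$. Accordingly
$E=\bigoplus_TV_T\otimes\C^T$, and $\Omega_{ij}$ and $Z$ act on the factors $\C^T$.
With $\tau_T=\sum_{l\in T}\tau_l$ we have
\[
(Zc)_l=\tau_l\sum_{l'\in T}c_{l'}-\tau_Tc_l\qquad(c\in\C^T).
\]
Both matrices map $\C^T$ into the hyperplane $\sum c_l=0$, on which $Z=-\tau_T$.
On this hyperplane, $\Omega_{ij}$ has the eigenvalue $-\tau_{ij}$ once if
$i,j\in T$, and all its other eigenvalues are $0$. The sets $T$ with three or two
elements thus give the last five entries of the list, and all remaining pairs
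are $[0:0]$.

Finally, $\Omega_{ij}(\Omega_{ij}+\tau_{ij})=0$, and $Z(Z+\tau_T)=0$ on $\C^T$. The
matrices $X_k$ and $Y_k$ are block triangular. Outside finitely many hyperplanes
their two diagonal blocks are semisimple and have no common eigenvalue. This
proves the last assertion.
\end{proof}

\begin{rem}
In the notation of \cite{MO}, the matrices $\Omega_{12},\Omega_{10},\Omega_{20}$
correspond to $A_{01},A_{02},A_{12}$. The matrices $X_1,X_2,X_0$ correspond to
$A_{03},A_{13},A_{23}$, the matrices $Y_1,Y_2,Y_0$ to $A_{04},A_{14},A_{24}$, and
$Z$ to $A_{34}$. Theorem \ref{thm:eig} is then the list of
\cite[Theorem 5.5]{MO}. We have proved it for the KZ form \eqref{eq:KZ} of $\M$,
and have not compared our basis with the one produced by middle convolution.
\end{rem}

\end{document}
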